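# Exact Nonuniversal Exponents in Imbibition with Evaporation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the roughness exponent of a front pinned by evaporation, in a cellular automaton for imbibition with bounded, uncorrelated disorder. The exponent is an explicit continuous function of the evaporation rate. The three regimes which Sunil Kumar and Jana saw in simulations appear here with exactly known boundaries. We also obtain the multiscaling of the front and the growth of its width with system size. The automaton is a variant of theirs in which transfer conserves fluid on average, and the scaling laws are proved with matching upper and lower bounds.

---

When the edge of a sheet of paper is dipped in ink, the wet front climbs, roughens and finally stops as the liquid evaporates. This experiment has long served as a test of theories of growth in quenched disorder [1,2]. The stopped front $h(x)$ is characterised by

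$$W(l)=\langle (h(x+l)-h(x))^2\rangle^{1/2}\sim l^{\alpha}, \tag{1}$$

and the question is whether $\alpha$ depends on the rate of evaporation.

In the directed percolation picture it does not [1,2]. There $\alpha\approx0.63$, and evaporation only fixes the scale on which $W$ saturates. Sunil Kumar and Jana [3,4], however, measured $\alpha=0.45$ and $0.67$ under two different room conditions. They also simulated an automaton in which $n$ fluid particles are lost at each transfer between cells, and found three regimes. Below a rate $n_1$ the mean height keeps growing, between $n_1$ and $n_2$ the exponent is close to $1/2$, and above $n_2$ it falls continuously. They further reported multiscaling and a width growing as a power of the system size.

The later phase field theory [5] again gives a fixed exponent, with evaporation setting the pinning height and the correlation length; see the review [6]. We know of no model in which a dependence of $\alpha$ on evaporation has been derived, and simulations cannot easily distinguish it from a slow crossover. Growth models known to have continuously varying exponents usually have a power law built into their noise or their coefficients [7,8].

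In this paper we prove that evaporation can produce a nonuniversal exponent when no power law is put in. We calculate this exponent and the critical evaporation rates.

The medium is a square lattice with columns $x$ modulo $L$ and rows $y=0,1,2,\dots$. The width $L\ge3$ may be infinite. Each cell carries the following quenched variables, all independent.

- An exit $e$. With probability $1-p$ the fluid leaves straight up, $e=0$. With probability $p\in(0,1)$ this way is blocked, and it leaves to the upper left or upper right, $e=\pm1$, with equal chance.
- Pore variables $\xi_1,\xi_2,\dots$. The $i$th particle in the cell gives rise to $\xi_i$ particles at the exit: it may be held at a blocked pore, or draw others after it from the source. The $\xi_i$ are bounded nonnegative integers with a common law of mean $1$ and variance $\sigma^2>0$.
- An evaporation loss $v$, which is a bounded nonnegative integer of mean $n>0$. For integer $n$ one may take $v=n$.

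A cell holding $N$ particles passes on

$$\Phi(N)=(\xi_1+\dots+\xi_N-v)_+ \tag{2}$$

particles, where $a_+=\max(a,0)$. Inflows add, up to a capacity $N_0\le\infty$:

$$N(x,y+1)=\min\Big(N_0,\sum_{z:\ z+e(z,y)=x}\Phi_{z,y}\big(N(z,y)\big)\Big). \tag{3}$$

Every cell of row $0$ holds a fixed number $M$ of particles, with $n<M\le N_0$. Row $y$ is reached at time $y$, and a cell is wet if $N\ge1$. At time $t\le\infty$ we consider two fronts,

$$h(x)=\max\{y\le t:(x,y)\text{ wet}\},\qquad g(x)=\max\{y-|x-z|:\ y\le t,\ (z,y)\text{ wet}\}. \tag{4}$$

The first removes overhangs as in [1,3]. The second allows for lateral seepage by filling the whole cone under a wet cell.

This model retains the blocking, the addition of inflows, the capacity and the loss per transfer of [3]. It differs in three ways. A cell feeds one neighbour instead of copying its content to all of them. The transfer fluctuates, and apart from evaporation and overflow it conserves fluid on average. Finally, the bottom row need not be full.

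The exits form a Scheidegger network [9]. A lone stream is a critical branching process with emigration, whose survival exponent is known to depend on the emigration rate [10]. Coalescing particles with branching masses were studied without loss in [11]. Coalescence with evaporation and deposition, but no branching, was studied in [12], from which we take the idea of closing moment equations by negative association. What is new here is the solution of the interacting system and the resulting roughness of the front.

To state the results, let $\rho_y$ be the probability that a cell of row $y$ is wet, and put

$$\nu=\frac{2n}{\sigma^2},\qquad\theta=1+\nu,\qquad\Lambda=\min(t,N_0,L^2).$$

Brackets denote the disorder average, which for $L=\infty$ equals the average over $x$. The positive constants $c,C$ may depend on $p$, $M$, the laws of $\xi$ and $v$, and the order $q$ below. They do not depend on $t,N_0,L,l$. "Large" means larger than such a constant, and $A\asymp B$ means $cB\le A\le CB$. We prove the following.

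**(i)** For large $N_0$ and all $y\ge1$,

$$\rho_y\le Cy^{-\theta}e^{-cy/N_0},\qquad\text{and}\qquad\rho_y\ge cy^{-\theta}\ \text{ if }y\le cN_0. \tag{5}$$

**(ii)** For large $\Lambda$, all $1\le l\le L/2$ and each $q\ge1$,

$$\langle|h(l)-h(0)|^q\rangle\asymp\sum_{s=1}^{\Lambda}s^{\,q-2-\nu}\min(l,\sqrt s). \tag{6}$$

If $L=\infty$, then also

$$\langle h\rangle\asymp\sum_{s=1}^{\Lambda}s^{-1/2-\nu}. \tag{7}$$

**(iii)** For $n<\sigma^2$, $l\le L/2$ and large $\min(l,t,N_0)$,

$$\langle(g(l)-g(0))^2\rangle^{1/2}\asymp\min(l,t,N_0)^{\,1-n/\sigma^2}. \tag{8}$$

Evaluating the sums gives three critical rates for the front $h$, namely $n_1=\sigma^2/4$, $n_2=\sigma^2/2$ and $n_3=3\sigma^2/4$.

| Regime | Evaporation | Mean height ($L=\infty$) | $W(l)$ for $l\le\sqrt\Lambda$ | $\alpha$ |
|---|---|---|---|---|
| I | $0<n<n_1$ | $\Lambda^{1/2-\nu}$ | $l^{1/2}\Lambda^{(1-\nu)/2}$ | $1/2$ |
| II | $n_1<n<n_2$ | bounded | $l^{1/2}\Lambda^{(1-\nu)/2}$ | $1/2$ |
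| III | $n_2<n<n_3$ | bounded | $l^{3/2-\nu}$ | $3/2-2n/\sigma^2$ |
| IV | $n>n_3$ | bounded | bounded | $0$ |

Logarithms appear at the boundaries. We have $\langle h\rangle\asymp\ln\Lambda$ at $n_1$, $W^2\asymp l\,[1+\ln(\Lambda/l^2)]$ at $n_2$, and $W^2\asymp1+\ln l$ at $n_3$.

Regimes I to III follow the sequence described in [3]. With unlimited capacity the mean height first grows without bound. It then becomes finite while $\alpha$ stays at $1/2$, and after that $\alpha$ falls continuously. For the front $g$ there is no plateau. Its exponent $\alpha=1-n/\sigma^2$ runs through all of $(0,1)$, including the values above $1/2$ reported in [3,4].

For $n<n_3$ the saturated width of $h$ is $W_{sat}\asymp\Lambda^{3/4-n/\sigma^2}$. It therefore grows as $t^{3/4-n/\sigma^2}$ until the capacity or the system size intervenes. In a finite system with $t,N_0\ge L^2$ it is of order $L^{3/2-2n/\sigma^2}$. Equation (6) also gives the multiscaling spectrum. For $l\le\sqrt\Lambda$ the $q$th moment varies as $l^{q\alpha_q}$ with $q\alpha_q=\min\big(1,(2q-1-2\nu)_+\big)$, up to logarithms at the two breakpoints.

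The mechanism is simple. Over $y$ rows a stream of $N$ particles loses $ny$ of them and fluctuates by $\sigma\sqrt{Ny}$. A surviving stream has $N\sim y$, so the two effects are comparable on every scale. Evaporation is thus a marginal perturbation, and its strength enters the exponents. We now turn to the proofs.

We first show that the contents of a row are negatively associated. This means that

$$\langle ff'\rangle\le\langle f\rangle\langle f'\rangle \tag{9}$$

whenever $f$ and $f'$ are nondecreasing functions of the contents of disjoint finite sets $I$ and $J$ of cells in that row. The contents of each row are bounded, so these averages exist. Row $0$ is not random and satisfies (9).

Suppose that row $y$ satisfies (9), and take $I,J$ in row $y+1$. Condition on the quenched variables $\omega$ of row $y$, which are independent of its contents. Each cell feeds at most one of $I$ and $J$, and $\Phi$ is nondecreasing. Hence $\langle ff'|\omega\rangle\le FF'$, where $F=\langle f|\omega\rangle$ and $F'=\langle f'|\omega\rangle$.

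Now reveal $\omega$ one cell at a time. When a cell is revealed, the conditional means of $F$ and $F'$ become $a+u$ and $a'+u'$, where $a,a'$ are their values with the output of that cell discarded. Here $u,u'\ge0$, and $uu'=0$ because the cell has only one exit. The two increments therefore have conditional covariance $-\langle u\rangle\langle u'\rangle\le0$. Summing over cells gives $\langle FF'\rangle\le\langle F\rangle\langle F'\rangle$, which completes the induction.

Next we derive moment inequalities. Let $N$ be the content of a cell in row $y$ and $Y=\Phi(N)$ its output. Let $S$ be the inflow to a cell of row $y+1$ before the capacity is imposed. It is a sum of three outputs, each counted only if its exit points to that cell. Exits are independent of outputs, and the three probabilities add to one. Hence $\rho_{y+1}\le\rho_y$ and $\langle S\rangle=\langle Y\rangle$. Also $\langle\varphi(S)\rangle\ge\langle\varphi(Y)\rangle$ for convex $\varphi$ with $\varphi(0)=0$, since such a function is superadditive.

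A wet cell loses a particle to evaporation with probability at least $P(\xi\ge1)P(v\ge1)$. With $m_y=\langle N\rangle$ we get

$$m_{y+1}\le m_y-c\rho_y,\qquad\text{and hence}\qquad\sum_y\rho_y\le C. \tag{10}$$

For $r>1$ and three nonnegative numbers, $(\sum a_i)^r\le\sum a_i^r+C\sum_{i\ne j}a_i^{r-1}a_j$. Using (9) and then Hölder's inequality,

$$\langle S^r\rangle\le\langle Y^r\rangle+C\langle Y^{r-1}\rangle\langle Y\rangle\le(1+C\rho_y)\langle Y^r\rangle. \tag{11}$$

By (10), the product of the factors $1+C\rho_y$ over all rows is bounded. This is why the merging of streams will not change the exponents.

For a fixed content $N\ge1$, put $\Delta=\sum_{i\le N}(\xi_i-1)-v$. Its first four moments are $-n$, $\sigma^2N+O(1)$, $O(N)$ and $O(N^2)$. The event $|\Delta|>N/2$ has exponentially small probability by Hoeffding's inequality. Taylor expansion then gives

$$\langle\Phi(N)^r\rangle=N^r+\tfrac12\sigma^2r(r-\theta)N^{r-1}+O(N^{r-2}). \tag{12}$$

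Following Lamperti's method [13], fix $\kappa$ with $\max(1,\theta-1)<\kappa<\theta$. By (12) there is an $N_1$ such that, for $N\ge N_1$, one transfer lowers the mean of $N^\theta+N^\kappa$ and raises the mean of $N^\theta-N^\kappa$.

We can now prove the upper bound in (5). Put $U_y=\langle N^\theta+N^\kappa\rangle$. Contents below $N_1$ raise it by at most $C\rho_y$ in a transfer, so (11) gives

$$U_{y+1}\le(1+C\rho_y)(U_y+C\rho_y).$$

By (10), $\langle N^\theta\rangle\le C$ in every row. Hölder's inequality then gives $\rho_y\ge c\,m_y^{1+1/\nu}$. Inserting this in (10) shows that $m_y^{-1/\nu}$ increases by at least a constant per row, so $m_y\le Cy^{-\nu}$.

We also have $\rho_y\ge m_y/N_0$, which gives $m_{y+1}\le(1-c/N_0)m_y$. Thus $m_{2y}\le Cy^{-\nu}e^{-cy/N_0}$. Finally, (10) and the monotonicity of $\rho$ give $cy\rho_{3y}\le m_{2y}$, and the upper bound follows.

For the lower bound in (5), take $\varphi(N)=(N^\theta-N^\kappa-N_1^\theta)_+$. This function is convex and vanishes for $N\le N_1$, so $\langle\varphi(\Phi(N))\rangle\ge\varphi(N)$ for every $N$. The capacity lowers the mean of $\varphi$ by at most $D_y=\langle(S^\theta-N_0^\theta)_+\rangle$, with $D_y=0$ if $N_0=\infty$. Therefore $V_y=\langle\varphi(N)\rangle$ obeys

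$$V_{y+1}\ge V_y-D_y.$$

The capacity lowers $Q_y=\langle N^{\theta+1}\rangle$ by at least $N_0D_y$. From (11), (12) and $\langle N^\theta\rangle\le C$ we obtain

$$Q_{y+1}+N_0D_y\le(1+C\rho_y)(Q_y+C),\qquad\text{so that}\qquad Q_y+N_0\sum_{k<y}D_k\le Cy .$$

Since $M>n$, a transfer with $v\le n$ and every $\xi_i\ge2$ increases any content $N\ge M$. Such transfers have positive probability, so $V_{y_0}\ge c$ in some fixed row $y_0$ when $N_0$ is large. The last two displays then give $V_y\ge c$ for $y_0\le y\le cN_0$. By Hölder's inequality,

$$c\le\langle N^\theta\rangle\le Q_y^{\theta/(\theta+1)}\rho_y^{1/(\theta+1)},$$

and so $\rho_y\ge cy^{-\theta}$. Rows below $y_0$ follow by monotonicity. This proves (i).

To pass from the density to the front, call the path obtained by following the exits from a cell $(x,T)$ its *channel*. A channel is a symmetric random walk with steps $0,\pm1$, independent of the contents of row $T$. Every wet cell above row $T$ is reached from some wet cell of row $T$, an *ancestor*, along a channel which is wet all the way.

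We begin with the upper bound in (6). Let $T$ run through the powers of $2$. For a wet cell $(x,T)$, follow its channel as long as it stays wet, but not beyond row $\min(t,4T)$. Let $\lambda_x(z)$ be the last row in which this stretch visits column $z$, with $\lambda_x(z)=T$ if there is no visit.

Suppose that $2T\le h(0)<4T$, and let $x$ be an ancestor of $(0,h(0))$. Then $\lambda_x(0)=h(0)$ and $\lambda_x(l)\le\max(h(l),T)$. Therefore

$$(h(0)-h(l))_+\le2\,(\lambda_x(0)-\lambda_x(l))_+ .$$

Summing over $x$ and using translation invariance,

$$\big\langle(h(0)-h(l))_+^q;\ 2T\le h(0)<4T\big\rangle\le2^q\Big\langle\sum_z(\lambda_0(z)-\lambda_0(z+l))_+^q;\ (0,T)\text{ wet}\Big\rangle. \tag{13}$$

For $s>T$ the set $\{z:\lambda_0(z)\ge s\}$ is an interval, because the walk cannot skip a column. Its length is at most $R$, the number of columns visited by the channel in rows $T$ to $4T$. It contains at most $\min(l,R)$ points $z$ for which $z+l$ lies outside it. If the values of $\lambda_0$ differ by at most $K$, summation over $s$ bounds the sum in (13) by $K^q\min(l,R)$. This holds wherever the stream happens to dry up.

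We may always take $K=3T$. Also $\langle R\rangle\le C\sqrt T$, and $R$ is independent of row $T$. So (13) is at most

$$C\rho_T\,T^q\min(l,\sqrt T).$$

By (5), the terms with $T\le\Lambda$ add up to at most a constant times the right side of (6). So does the contribution of $h(0)\le1$. If $\Lambda=t$ there are no other terms. If $\Lambda=N_0$ the other terms are controlled by the exponential factor in (5).

If $\Lambda=L^2$ and $T>L^2$, we choose $K$ differently. Let it be the least number such that any $K$ consecutive rows of the channel between $T$ and $4T$ visit every column. Disjoint blocks of $CL^2$ rows visit every column independently, each with probability at least $1/2$. Thus

$$P\big(K>(j+1)CL^2\big)\le C\,(T/L^2)\,2^{-j},\qquad\langle K^q\rangle\le CL^{2q}[1+\ln(T/L^2)]^q .$$

These terms sum to at most $C\,lL^{2q-2\theta}$, which is of the order of the terms $L^2/2\le s\le L^2$ in (6).

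Reflection symmetry treats $(h(l)-h(0))_+$ in the same way and completes the upper bound. The same argument with $h(0)\le2(\lambda_x(0)-T)$ and $\sum_z(\lambda_0(z)-T)\le3TR$ gives the upper bound in (7).

The lower bounds require a long stream with no other fluid near it. Fix a cell $(x,T)$ and an upward path $\pi$ starting from it. Let $N^\pi\le N$ be the contents obtained when the outputs of all cells on $\pi$ are discarded. These contents do not involve the quenched variables on $\pi$. Except at $(x,T)$ itself, they are nondecreasing functions of the other contents of row $T$ and do not involve $N(x,T)$.

Let $\mathcal S$ be any set of cells in rows $y\ge T$. By (9) and a union bound,

$$P\big((x,T)\text{ wet},\ N^\pi\ge1\text{ somewhere on }\mathcal S\setminus\{(x,T)\}\ \big|\ \text{channel}=\pi\big)\le\rho_T\sum_{(z,y)\in\mathcal S}\rho_y. \tag{14}$$

From now on $\pi$ is the channel of $(x,T)$, so that $N=N^\pi$ off $\pi$. Say that $x$ is *joined* if $N^\pi\ge1$ somewhere on $\pi$ above row $T$. By (14) and (5), the probability that $x$ is wet and joined is at most $CT^{1-2\theta}$, even given the channel.

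If $x$ is not joined, the contents along $\pi$ are those of a lone stream,

$$Z_T=N(x,T),\qquad Z_{y+1}=\min(N_0,\Phi(Z_y)).$$

In every case they are at least $Z$. Let $\tau$ be the last row with $Z\ge1$, and set $\tau=0$ if $(x,T)$ is dry. Given the channel, the maps $\Phi$ along it are independent copies of (2). Hence $\tau$ is independent of the channel.

A wet cell of row $y\ge T$ has an ancestor which is either joined or has $\tau\ge y$. Conversely, at most one unjoined $x$ with $\tau\ge y$ has its channel through a given cell of row $y$, and that cell is then wet. Translation invariance gives

$$|P(\tau\ge y)-\rho_y|\le CT^{1-2\theta}.$$

Since $\theta>1$, this error is small compared with $T^{-\theta}$. By (5) we can therefore fix an integer $A\ge4$ such that $P(3T\le\tau<AT)\ge cT^{-\theta}$ for all large $T\le cN_0$.

Now let $B_x$ be an event depending only on the channel, and let $\mathcal S$ satisfy $\sum_{(z,y)\in\mathcal S}\rho_y\le CT^{1-\theta}$. Let $G_x$ be the event that $B_x$ occurs, $3T\le\tau<AT$, $x$ is not joined, and $N^\pi$ vanishes on $\mathcal S\setminus\{(x,T)\}$. Subtracting the errors given by (14), we find for large $T\le cN_0$ that

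$$P(G_x)\ge cT^{-\theta}P(B_x). \tag{15}$$

To obtain the lower bound in (6), take a large $T\le c\Lambda$. Let $\mathcal S$ consist of columns $0$ and $l$ above row $T$. Let $B_x$ be the event that the channel visits column $0$ in rows $[2T,3T]$ and avoids column $l$ in rows $[T,AT]$. On $G_x$ we have $h(0)\ge2T$ and $h(l)\le T$. The events $G_x$ are disjoint, since a second such stream would either wet column $0$ off $\pi$ or join $x$.

For the channel from $(0,T)$, let $J$ and $I$ be the sets of columns visited in rows $[2T,3T]$ and $[T,AT]$ respectively. Then

$$\sum_xP(B_x)=\big\langle\#\{z\in J:\ z+l\notin I\}\big\rangle .$$

By Donsker's theorem, with probability at least $c$ three things happen together: the rightmost point of $I$ lies in $J$, $|J|\ge\sqrt T$, and $|I|\le A\sqrt T$. We choose the constant in $T\le c\Lambda$ so that $A\sqrt T\le L/2$. On this event the rightmost $\min(l,|J|)$ points of $J$ are all counted. By (15),

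$$P\big(h(0)\ge2T,\ h(l)\le T\big)\ge cT^{-\theta}\min(l,\sqrt T). \tag{16}$$

Multiply (16) by $T^q$ and sum over the admissible powers of $2$. The event in (16) forces $T\le h(0)-h(l)$, so the left sides sum to at most $2\langle|h(0)-h(l)|^q\rangle$. The right sides sum to at least a constant times the sum in (6). Indeed, only a bounded number of powers of $2$ are missing at either end, and successive terms have bounded ratios.

This proves (6). The lower bound in (7) follows from $2\langle h\rangle\ge\langle|h(l)-h(0)|\rangle$ on letting $l\to\infty$, and (ii) is complete.

It remains to treat the front $g$. A wet cell $(z,y)$ with $|z-a|\le y$ and $2T\le y<4T$ has an ancestor in row $T$ within distance $7T$ of column $a$. Summing over powers of $2$ and using (5),

$$P(g(0)\ge s)\le\sum_{T>s/4}(14T+1)\rho_T\le Cs^{-\nu}e^{-cs/N_0}\qquad(s\ge2).$$

We have $0\le g\le t$ and $|g(l)-g(0)|\le l$. For $\nu<2$ it follows that

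$$\langle(g(l)-g(0))^2\rangle\le2\langle\min(l,g(0))^2\rangle\le C\min(l,t,N_0)^{2-\nu}.$$

For the converse, take $T=\lfloor\varepsilon\min(l,t,N_0)\rfloor$ with a small fixed $\varepsilon$. Let $\mathcal S$ consist of the cells in the rows $T'=T,2T,4T,\dots$ lying within $7T'$ of column $0$ or column $l$. Let $B_x$ be the event that in row $3T$ the channel is within $T/2$ of column $0$. Then $\sum_xP(B_x)\ge T$, and on $G_x$ we have $g(0)\ge5T/2$.

On $G_x$ we also have $g(l)\le2T$. The wet part of $\pi$ lies below row $AT$ and within $(A+1)T$ of column $0$, so it cannot affect $g(l)$ when $l\ge(2A+1)T$. A wet cell off $\pi$ with $y-|z-l|>2T$ would have an ancestor in $\mathcal S$ off $\pi$, which is excluded.

The events $G_x$ are again disjoint, because $B_x$ forces $(x,T)\in\mathcal S$. So (15) gives $P(g(0)-g(l)\ge T/2)\ge cT^{-\nu}$, and the second moment is at least $cT^{2-\nu}$. This proves (iii).

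The scope of these results should be kept in mind. They concern the rule (3); the large scale behaviour of the original rule of [3] remains open. Conservation on average is essential, since for $\langle\xi\rangle<1$ the density decays exponentially. The power laws extend only up to $l\sim\sqrt{N_0}$ for $h$ and $l\sim N_0$ for $g$, so the capacity must be large. The averages are carried by rare long streams, while typical height differences remain of order one. An experimental test should therefore look at the distribution of heights as well as at $W$.

We have not attempted a fit to the measurements, in which the evaporation rate was not quantified. References [3] and [4] assign the two measured exponents to high and low evaporation in opposite ways. The decrease of $\alpha$ with $n$ found here agrees with [4] and with the simulations in both papers.

In conclusion, we have proved that evaporation can make the roughness of a pinned imbibition front nonuniversal in a medium with bounded, uncorrelated disorder. The exponent is $\min(1/2,\ 3/2-2n/\sigma^2)$ for $n<3\sigma^2/4$ when overhangs are filled vertically, and $1-n/\sigma^2$ for $n<\sigma^2$ when they are filled by cones. The critical rates, the finite size exponent and the multiscaling spectrum are determined as well. The exponents depend on the fluid and the medium only through the ratio $n/\sigma^2$.

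---

[1] S. V. Buldyrev, A.-L. Barabási, F. Caserta, S. Havlin, H. E. Stanley and T. Vicsek, Phys. Rev. A **45**, R8313 (1992); L.-H. Tang and H. Leschhorn, Phys. Rev. A **45**, R8309 (1992).

[2] L. A. N. Amaral, A.-L. Barabási, S. V. Buldyrev, S. Havlin and H. E. Stanley, Phys. Rev. Lett. **72**, 641 (1994).

[3] P. B. Sunil Kumar and D. Jana, *Nonuniversality in imbibition*, arXiv:cond-mat/9503060.

[4] P. B. Sunil Kumar and D. Jana, *Imbibition: an example of nonconserved cellular automaton*, arXiv:cond-mat/9509047.

[5] M. Dubé et al., arXiv:cond-mat/0008460; M. Dubé et al., Phys. Rev. E **64**, 051605 (2001).

[6] M. Alava, M. Dubé and M. Rost, Adv. Phys. **53**, 83 (2004).

[7] Y.-C. Zhang, J. Phys. (Paris) **51**, 2129 (1990); U. Marquis, R. Gallotti and M. Barthelemy, arXiv:2604.01820.

[8] J. M. López, M. A. Rodríguez and R. Cuerno, Phys. Rev. E **56**, 3993 (1997); M. Bernard, arXiv:2609.34468.

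[9] A. E. Scheidegger, Bull. Int. Assoc. Sci. Hydrol. **12**, 15 (1967).

[10] V. A. Vatutin, Teor. Veroyatnost. i Primenen. **22**, 482 (1977); G. V. Vinokurov, Theory Probab. Appl. **32**, 350 (1987).

[11] D. A. Dawson, Z. Li and X. Zhou, J. Theor. Probab. **17**, 673 (2004); X. Zhou, arXiv:math/0504222.

[12] C. Connaughton, R. Rajesh, R. Tribe and O. Zaboronski, arXiv:1211.3576. Their negative association result builds on work of Arratia and of van den Berg and Kesten.

[13] J. Lamperti, J. Math. Anal. Appl. **1**, 314 (1960); **7**, 127 (1963).
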